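\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\hd}{\mathcal{H}^1}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\tF}{\tau_{\mathrm F}}
\newcommand{\tP}{\tau_{\mathrm P}}
\newcommand{\tG}{\tau_{\mathrm G}}
\newcommand{\dF}{d_{\mathrm F}}
\newcommand{\dP}{d_{\mathrm P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
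\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Equivalence of the Eulerian and Lagrangian models of general branched transport by sampling and projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Branched transport asks for the cheapest network carrying one mass distribution to another when shipping in bulk is rewarded. It can be posed for mass fluxes (Eulerian formulation) or for irrigation patterns (Lagrangian formulation). Brancolini and Wirth showed that the two problems are equivalent for every non-decreasing, subadditive, lower semi-continuous cost. Their proof, completed by Marchese and Wirth, first computes the relaxed cost of an arbitrary flux through the theory of flat chains.

We give a short proof that bypasses this computation. One inequality follows by sampling the paths of a pattern at random, the other by projecting graphs onto lines. Apart from textbook results, the only input is Smirnov's decomposition of vector measures into curves, which the earlier proof also needs. No flat chains, deformation theorem or rectifiability theorem are used.

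\bigskip\noindent\textbf{Keywords:} branched transport, optimal networks, irrigation patterns, relaxation, random sampling

\medskip\noindent\emph{MSC:} 49Q20, 49Q10, 90B10
\end{abstract}

\section{Introduction}

In classical optimal transport, doubling the load on a route doubles its cost. If the cost $\tau(w)$ of carrying mass $w$ over unit distance is only subadditive, particles gain from sharing routes, and branched networks appear. For $\tau(w)=w^\alpha$ such networks were modelled through fluxes by Xia \cite{Xia} and through particle paths by Maddalena, Solimini and Morel \cite{MSM}. The two models are equivalent \cite{BCM,MS}. Pegon \cite{Pegon} gave a streamlined proof for these power costs, based on Smirnov's decomposition \cite{Smirnov} and on the rectifiability of the network.

Brancolini and Wirth \cite{BW} extended the equivalence to general subadditive $\tau$. They derive an explicit formula for each of the two cost functionals and then compare the formulas by Smirnov's decomposition. The Eulerian formula carries most of the difficulty. It draws on White's work on flat chains \cite{White}, on integral geometry, and on the relaxation result of Colombo, De Rosa, Marchese and Stuvard \cite{CDMS}. It also requires that relaxation in the flat norm and weak-$*$ relaxation agree. This was proved later by Marchese and Wirth \cite{MW}, using an approximation theorem of Chambolle, Ferrari and Merlet \cite{CFM}. The Lagrangian formula needs a separate rectifiability argument and a measurable removal of loops. In related recent work, Krukowski and Marchese \cite{KM} prove the lower semi-continuity of a Lagrangian energy of Gilbert type by dimension reduction.

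To our knowledge, \cite{BW} together with \cite{MW} is the only available proof of the equivalence for general $\tau$. Here we compare the two models directly, using no result of those papers. The explicit formulas, for minimizers, come out at the end.

\subsection{General transportation costs}

\begin{definition}[Transportation cost]
A \emph{transportation cost} is a non-decreasing, subadditive, lower semi-continuous function $\tau:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is \emph{admissible} if $\tau\le\beta$ for a concave $\beta:[0,\infty)\to[0,\infty)$ with $\int_0^1\beta(w)w^{1/n-2}\,\de w<\infty$, where $n$ is the space dimension. The \emph{cost per particle} is
\[
r(w)=\frac{\tau(w)}w\quad\text{for }w>0,\qquad r(0)=\sup_{w>0}r(w)\in(0,\infty].
\]
\end{definition}

The following estimate will take the place of concavity.

\begin{lemma}[Cost per particle]\label{lem:r}
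For all $w,m>0$,
\begin{equation}\label{eq:r}
r(w)\le r(m)\Big(\frac mw+\one_{\{w>m\}}\Big).
\end{equation}
Moreover, $r(0)=\tau'(0)$, the function $r$ is lower semi-continuous on $[0,\infty)$, and $r\ge\tau(1)/2$ on $[0,1]$.
\end{lemma}

\begin{proof}
If $w\le m$, then $\tau(w)\le\tau(m)$. Otherwise $\tau(w)\le\lceil w/m\rceil\tau(m)\le(1+w/m)\tau(m)$. This is \eqref{eq:r}. Letting $m\to0$ gives $r(w)\le\liminf_{m\to0}r(m)$ for every $w>0$, so $r(m)\to r(0)$. Away from $0$, $r$ inherits lower semi-continuity from $\tau$. For the last claim take $w=1$.
\end{proof}

\subsection{Summary of the main result and techniques}

Fix a transportation cost $\tau$ and probability measures $\mu_+,\mu_-$ on $\R^n$. Measures of equal mass $M>0$ reduce to this case on dividing by $M$ and replacing $\tau$ with $\tau(M\,\cdot)$. We recall below the cost $\tF(\F)$ of a mass flux, the cost $\tP(\chi)$ of an irrigation pattern, and the flux $\F_\chi$ of a pattern (Definitions \ref{def:flux} and \ref{def:pattern}). All mass fluxes and patterns go from $\mu_+$ to $\mu_-$. The two optimization problems are
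\[
\dF=\inf_\F\tF(\F),\qquad \dP=\inf_\chi\tP(\chi).
\]

\begin{theorem}[Model equivalence]\label{thm:main}
We have $\dF=\dP$. This value is finite if $\tau$ is admissible and $\mu_\pm$ have bounded support. Whenever it is finite, the following hold.
\begin{enumerate}
\item[(a)] Both problems have minimizers.
\item[(b)] If $\chi$ is an optimal pattern, then $\F_\chi$ is an optimal mass flux.
\item[(c)] Every mass flux $\F$ of finite cost induces a pattern $\chi$ with $\tP(\chi)\le\tF(\F)$ and $\F_\chi=q\F$ for a Borel function $0\le q\le1$. If $\F$ is optimal, so is $\chi$.
\item[(d)] Suppose that $\tau$ is not constant on any interval $(0,\delta]$. If $\F$ is optimal, then the pattern in (c) satisfies $\F_\chi=\F$.
\end{enumerate}
\end{theorem}

This contains the main result of \cite{BW}, namely Corollaries 2.20 and 4.4 there and the identity linking the minimizers. An admissible cost has $\tau(0^+)=0$, so it satisfies the hypothesis of (d). Without that hypothesis the identity can fail (Remark \ref{rem:steiner}).

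\paragraph{From patterns to graphs.}
We draw $N$ paths independently and give each a weight slightly below $1/N$. The number of sampled paths through a point is binomial, so \eqref{eq:r} bounds the expected cost. It then remains to replace finitely many curves by polygons. As usual in polyhedral approximation \cite[4.2.20]{Federer}, \cite{CFM}, a small remainder has to be closed up. Since all weights are multiples of one number, a matching of finitely many points does this. Sampling is a familiar device in approximation theory, but we know of no earlier use of it for this equivalence.

\paragraph{From graphs to patterns.}
The flux of a graph, localized and projected onto a line, is a function of bounded variation of one variable. Helly's theorem and Fatou's lemma let us pass to the limit in its cost. This is an elementary form of the $BV$ estimate for slices \cite{AK,JS}; slicing is used for lower semi-continuity in \cite{DH,CDMS,BW}. Like \cite{BW,Pegon}, we obtain the pattern from Smirnov's theorem, a statement in which $\tau$ plays no part. The gain comes from applying it \emph{before} evaluating the cost. The projected flux then counts particles crossing a hyperplane, and on shrinking cubes this count tends to the mass of particles through a point. One limit thus treats the concentrated and the diffuse part of the network together.

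\subsection{Notation}

\begin{itemize}
\item $I=[0,1]$, and $\hd$ is the one-dimensional Hausdorff measure. We set $0\cdot\infty=0$.
\item $\mu\restr A$, $f_\#\mu$ and $|\mu|$ are the restriction, pushforward and total variation measure of $\mu$, and $\|\mu\|=|\mu|(\R^n)$.
\item $\wto$ is weak-$*$ convergence in duality with $C_0$. Convergent sequences are bounded in norm, and closed norm balls are weak-$*$ compact and metrizable.
\item A \emph{curve} is an absolutely continuous map $\gamma$ from $I$ to a Euclidean space. Its length is $\ell(\gamma)$ and its flux is $[\gamma]=\gamma_\#(\dot\gamma\,\de s)$, so that $\dv[\gamma]=\delta_{\gamma(0)}-\delta_{\gamma(1)}$. For Borel $f\ge0$ the \emph{area formula} reads
\[
\int_If|\dot\gamma|\,\de s=\int\sum_{s\in\gamma^{-1}(x)}f(s)\,\de\hd(x).
\]
\item As in \cite{Pegon}, a curve is \emph{essentially simple} if $\hd$-almost every point has at most one preimage. Injective curves and constant curves are essentially simple.
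\end{itemize}

Section \ref{sec:euler} contains the projection estimate and Section \ref{sec:lagrange} the sampling argument. Section \ref{sec:equiv} combines them.

\section{Eulerian model for transportation networks}\label{sec:euler}

\subsection{Model definition}

\begin{definition}[Mass flux and its cost]\label{def:flux}
\begin{enumerate}
\item A \emph{graph} $G$ is a finite family of oriented segments $e\subset\R^n$, with unit directions $\hat e$, lengths $\ell(e)$ and weights $w(e)\ge0$. Its flux and cost are
\[
\F_G=\sum_ew(e)\,\hat e\,\hd\restr e,\qquad \tF(G)=\sum_e\tau(w(e))\,\ell(e).
\]
It \emph{connects} two finitely supported nonnegative measures $\mu$ and $\mu'$ if $\dv\F_G=\mu-\mu'$.
\item A finite $\R^n$-valued measure $\F$ is a \emph{mass flux} if there are graphs $G_k$ connecting $\mu_+^k$ and $\mu_-^k$ such that $\mu^k_\pm\wto\mu_\pm$ and $\F_{G_k}\wto\F$. In particular $\dv\F=\mu_+-\mu_-$. The cost $\tF(\F)$ is the infimum of $\liminf_k\tF(G_k)$ over all such \emph{approximating sequences}.
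\end{enumerate}
\end{definition}

We allow edges to cross or overlap. This does not affect $\tF(\F)$, since subdividing and merging edges preserves the flux and does not raise the cost.

\subsection{Compactness and fluxes of finite cost}

Call a sequence of graphs $G_k$ \emph{tame} if all weights are at most $1$ and $G_k$ connects measures $\mu_\pm^k\wto\mu_\pm$ of mass at most $1$. Let $d_0$ be the infimum of $\liminf_k\tF(G_k)$ over tame sequences.

\begin{lemma}[Compactness]\label{lem:compact}
If $d_0<\infty$, there is a mass flux $\F_0$ with $\tF(\F_0)\le d_0$.
\end{lemma}

\begin{proof}
A diagonal argument gives a tame sequence with $\tF(G_k)\to d_0$. By Lemma \ref{lem:r}, every graph with weights at most $1$ satisfies
\begin{equation}\label{eq:mass}
\|\F_G\|\le2\,\tF(G)/\tau(1).
\end{equation}
So a subsequence of $\F_{G_k}$ has a weak-$*$ limit $\F_0$.
\end{proof}

The next lemma is Xia's dyadic construction \cite{Xia}, as adapted in \cite{BW}.

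\begin{lemma}[Finite cost]\label{lem:finite}
If $\tau$ is admissible and $\mu_\pm$ have bounded support, then $d_0<\infty$.
\end{lemma}

\begin{proof}
Take a half-open cube of diameter $L$ containing both supports. For each dyadic subcube $D$ of generation $j=1,\dots,k$, draw an edge of weight $\mu_+(D)$ from the centre of $D$ to the centre of its parent, and an edge of weight $\mu_-(D)$ in the opposite direction. The resulting graph $G_k$ connects the measures obtained by collapsing $\mu_\pm$ to the centres of generation $k$, so the sequence is tame. By Jensen's inequality,
\[
\tF(G_k)\le2L\sum_{j\ge1}2^{-j}\,2^{nj}\beta(2^{-nj}).
\]
A nonnegative concave function on $[0,\infty)$ is non-decreasing. Hence the $j$th term is at most a dimensional constant times the integral of $\beta(w)w^{1/n-2}$ over $[2^{-nj},2^{-n(j-1)}]$, and the series converges.
\end{proof}

\subsection{Projection onto a line}

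\begin{lemma}[Projection estimate]\label{lem:proj}
Let $G_k$ be an approximating sequence for $\F$, and suppose that
\[
\nu_k:=\sum_{e\in G_k}\tau(w(e))\,\hd\restr e\ \wto\ \nu .
\]
Let $v$ be a unit vector and $\pi_v(x)=v\cdot x$. For every Borel set $A\subset\R^n$, the signed measure $(\pi_v)_\#(v\cdot\F\restr A)$ has a density $u_A\in L^1(\R)$, and
\[
\int_\R\tau(|u_A|)\,\de t\le\nu(A).
\]
\end{lemma}

\begin{proof}
First take a cutoff $\phi\in C_c^\infty(\R^n;[0,1])$. The measure $(\pi_v)_\#(\phi\,v\cdot\F_{G_k})$ has the density
\[
u_k(t)=\sum_{e:\ v\cdot\hat e\neq0}\ \sum_{x\in e\cap\pi_v^{-1}(t)}\sign(v\cdot\hat e)\,w(e)\,\phi(x).
\]
Since $\tau$ is non-decreasing and subadditive and $\pi_v$ does not increase length, $\int\tau(|u_k|)\,\de t\le\nu_k(\spt\phi)$. Testing the identity $\dv\F_{G_k}=\mu_+^k-\mu_-^k$ with $\phi\,(g\circ\pi_v)$, for $g\in C_c^\infty(\R)$, gives
\[
u_k'=(\pi_v)_\#\big(\phi\,(\mu_+^k-\mu_-^k)+\nabla\phi\cdot\F_{G_k}\big).
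\]
So the $u_k$ have uniformly bounded variation, and they vanish outside a fixed bounded interval. By Helly's theorem a subsequence converges in $L^1$ and almost everywhere. Its limit $u_\phi$ is the density of $(\pi_v)_\#(\phi\,v\cdot\F)$. Fatou's lemma and the lower semi-continuity of $\tau$ yield
\[
\int_\R\tau(|u_\phi|)\,\de t\le\limsup_k\nu_k(\spt\phi)\le\nu(\spt\phi).
\]

Now choose compact $K_j$ and open $U_j$ with $K_j\subset A\subset U_j$ and $(\nu+|\F|)(U_j\setminus K_j)\to0$. Choose cutoffs $\phi_j$ equal to $1$ on $K_j$ and supported in $U_j$. Then $\phi_j\F\to\F\restr A$ in norm, so $u_A$ exists and $u_{\phi_j}\to u_A$ in $L^1$. Apply Fatou's lemma once more along a subsequence converging almost everywhere.
\end{proof}

\section{Lagrangian model for transportation networks}\label{sec:lagrange}

\subsection{Model definition}

Particles are labelled by $\Gamma=[0,1]$ with Lebesgue measure $\de p$. Any other atomless standard probability space is isomorphic to this one.

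\begin{definition}[Irrigation pattern and its cost]\label{def:pattern}
\begin{enumerate}
\item An \emph{irrigation pattern} is a measurable map $\chi:\Gamma\times I\to\R^n$ such that almost every \emph{path} $\chi_p=\chi(p,\cdot)$ is a curve, and $\chi_p(0)$ and $\chi_p(1)$ have laws $\mu_+$ and $\mu_-$. It is \emph{essentially simple} if almost every path is.
\item The mass passing through $x$ and the cost of $\chi$ are
\[
m_\chi(x)=\int_\Gamma\one_{\chi_p(I)}(x)\,\de p,\qquad
\tP(\chi)=\int_\Gamma\int_Ir\big(m_\chi(\chi_p(s))\big)\,|\dot\chi_p(s)|\,\de s\,\de p .
\]
\item If $\int_\Gamma\ell(\chi_p)\,\de p<\infty$, the flux of $\chi$ is $\F_\chi=\int_\Gamma[\chi_p]\,\de p$. That is,
\[
\int\varphi\cdot\de\F_\chi=\int_\Gamma\int_I\varphi(\chi_p(s))\cdot\dot\chi_p(s)\,\de s\,\de p
\quad\text{for all bounded Borel }\varphi:\R^n\to\R^n.
\]
\end{enumerate}
\end{definition}

By Lemma \ref{lem:r}, finite cost implies finite mean length. After a change on a null set, $p\mapsto\chi_p$ is a Borel map into $C(I;\R^n)$. Then $\{(p,x):x\in\chi_p(I)\}$ and $m_\chi$ are Borel.

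We also use the variant of the cost that charges a particle only for its first visit to each point:\footnote{The first visits $\{(p,s):\chi_p(s)\notin\chi_p([0,s))\}$ form a Borel set, so $\hd(A\cap\chi_p(I))$ is measurable in $p$ by the area formula.}
\[
\tG(\chi)=\int r(m_\chi)\,\de\rho_\chi,\qquad\text{where}\quad\rho_\chi(A)=\int_\Gamma\hd(A\cap\chi_p(I))\,\de p .
\]
Since $r>0$, the area formula shows that
\begin{equation}\label{eq:GP}
\tG(\chi)\le\tP(\chi).
\end{equation}
Equality holds for essentially simple patterns and, among patterns of finite cost, only for those.

\subsection{Approximation of a pattern by graphs}

We begin with finitely many curves of equal weight.

\begin{lemma}[Polygonal approximation]\label{lem:poly}
Let $\gamma_1,\dots,\gamma_N$ be essentially simple curves, let $a>0$, and put
\[
\kappa=\sum_i\one_{\gamma_i(I)},\qquad Z=\int\tau(a\kappa)\,\de\hd,\qquad T=\sum_i[\gamma_i].
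\]
There are graphs $G_\varepsilon$, $\varepsilon>0$, with weights at most $aN$, connecting $a\sum_i\delta_{\gamma_i(0)}$ and $a\sum_i\delta_{\gamma_i(1)}$, such that $\tF(G_\varepsilon)\le Z+2\tau(a)\varepsilon$ and $\F_{G_\varepsilon}\wto aT$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Let $K_i=\gamma_i(I)$. By the area formula, $\hd$-almost every $x\in K_i$ has a single preimage $s$, at which $\dot\gamma_i(s)$ exists and is nonzero. Moreover $[\gamma_i]=\xi_i\hd\restr K_i$, where $\xi_i(x)=\dot\gamma_i(s)/|\dot\gamma_i(s)|$. At such a point, the directions from $x$ to nearby points of $K_i$ can accumulate only at $\pm\xi_i(x)$. As $K_i\cap K_j$ has at most countably many isolated points, $\xi_i=\pm\xi_j$ almost everywhere on it.

Hence on $K_i\setminus\bigcup_{j<i}K_j$ the density of $T$ is $\xi_i$ times an integer of modulus at most $\kappa$. Pull this integer back by $\gamma_i$ and extend it by zero. We obtain Borel functions $h_i:I\to\{-N,\dots,N\}$ with
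\[
T=\sum_i(\gamma_i)_\#(h_i\dot\gamma_i\,\de s),\qquad\sum_i\int_I\tau(a|h_i|)\,|\dot\gamma_i|\,\de s\le Z.
\]
Choose step functions $\tilde h_i:I\to\{-N,\dots,N\}$ with $\sum_i\int_I|h_i-\tilde h_i||\dot\gamma_i|\,\de s\le\varepsilon$. Define $\tilde T$ like $T$, with $\tilde h_i$ in place of $h_i$, so that $\|T-\tilde T\|\le\varepsilon$. The graph $G_\varepsilon$ has two kinds of edges.

\emph{Chords.} Cut $I$ into intervals of length at most $\varepsilon$ on which all $\tilde h_i$ are constant. Replace each resulting subarc of $\gamma_i$ by its chord, with weight $a|\tilde h_i|$, reversed if $\tilde h_i<0$. The chords have total divergence $a\dv\tilde T$. Since $\tau(a|\tilde h_i|)\le\tau(a|h_i|)+\tau(a)|h_i-\tilde h_i|$, they cost at most $Z+\tau(a)\varepsilon$.

\emph{Corrections.} Both $T$ and $\tilde T$ are integer combinations of fluxes of curves. So $\dv(T-\tilde T)$ is a finite sum $\sum_l(\delta_{x_l}-\delta_{y_l})$. For smooth $f$ with $|\nabla f|\le1$,
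\[
\sum_l\big(f(y_l)-f(x_l)\big)=\int\nabla f\cdot\de(T-\tilde T)\le\varepsilon .
\]
By duality for the assignment problem (the theorems of Kantorovich--Rubinstein and Birkhoff \cite{Villani}), the supremum of the left side is the least total length of a matching of the $x_l$ with the $y_l$. After relabelling, $\sum_l|x_l-y_l|\le\varepsilon$. Add the edges from $x_l$ to $y_l$ with weight $a$. They bring the divergence to $a\dv T$ and cost at most $\tau(a)\varepsilon$.

Finally let $\varphi\in C_0(\R^n;\R^n)$, and let $\omega_\varepsilon$ be its largest oscillation on the convex hull of a subarc. A constant field has the same integral along an arc and along its chord. Therefore
\[
\Big|\int\varphi\cdot\de(\F_{G_\varepsilon}-aT)\Big|\le2a\varepsilon\|\varphi\|_\infty+2aN\omega_\varepsilon\sum_i\ell(\gamma_i)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proposition}[Sampling]\label{prop:sample}
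For every pattern $\chi$ of finite cost there is a tame sequence $G_k$ with $\limsup_k\tF(G_k)\le\tG(\chi)$. If $\chi$ is essentially simple, the sequence can be chosen with $\F_{G_k}\wto\F_\chi$.
\end{proposition}

\begin{proof}
Let $p_1,p_2,\dots$ be independent and uniformly distributed in $\Gamma$, and let $\gamma_i=\chi_{p_i}$. Put
\[
a_N=\frac1{N+N^{2/3}},\qquad\kappa_N=\sum_{i\le N}\one_{\gamma_i(I)},\qquad
Z_N=\int\tau(a_N\kappa_N)\,\de\hd=a_N\sum_{i\le N}\int_{\gamma_i(I)}r(a_N\kappa_N)\,\de\hd .
\]
The term $N^{2/3}$ keeps the sampled mass below $m_\chi$ with high probability, which matters if $\tau$ jumps.

Fix $x$ and write $m=m_\chi(x)$. The number $B$ of curves among $\gamma_2,\dots,\gamma_N$ that pass through $x$ is binomial with parameters $N-1$ and $m$. Set $W_N(x)=a_N(1+B)$. By symmetry, independence and Fubini's theorem,
\[
\E Z_N=\int Na_N\,\E\,r(W_N(x))\,\de\rho_\chi(x).
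\]
If $m=0$, the integrand is at most $r(0)$. If $m>0$, we have $Nm\,\E\frac1{1+B}=1-(1-m)^N\le1$, so \eqref{eq:r} gives
\[
Na_N\,\E\,r(W_N)\le r(m)\big(1+\PP(W_N>m)\big).
\]
By Chebyshev's inequality, $\PP(W_N>m)=\PP(1+B>Nm+N^{2/3}m)\to0$. Fatou's lemma and dominated convergence now yield
\[
\E\liminf_NZ_N\le\limsup_N\E Z_N\le\tG(\chi).
\]

Apply the strong law of large numbers to the lengths $\ell(\gamma_i)$ and to a countable dense set of test functions. Since $Na_N\to1$, almost surely
\[
a_N\sum_{i\le N}\delta_{\gamma_i(0)}\wto\mu_+,\qquad a_N\sum_{i\le N}\delta_{\gamma_i(1)}\wto\mu_-,\qquad a_N\sum_{i\le N}[\gamma_i]\wto\F_\chi .
\]
Fix an outcome with these three properties and with $\liminf_NZ_N\le\tG(\chi)$. If $\chi$ is essentially simple, we may require all $\gamma_i$ to be so. Then Lemma \ref{lem:poly} and a diagonal argument, justified by \eqref{eq:mass}, give the sequence $G_k$.

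For general $\chi$, first replace each $\gamma_i$ by a shortest constant-speed curve in $\gamma_i(I)$ with the same endpoints. Such a curve exists by the Arzel\`a--Ascoli theorem and is injective or constant. The replacement preserves the first two limits and does not increase $Z_N$, so Lemma \ref{lem:poly} again gives a tame sequence with the required cost.
\end{proof}

\section{Model equivalence}\label{sec:equiv}

\subsection{From mass fluxes to irrigation patterns}

We use the following classical result \cite[Thm.\,C]{Smirnov}; see also \cite[Prop.\,3.8 and Thm.\,5.1]{PS}.

\begin{theorem}[Smirnov]\label{thm:smirnov}
Let $\F$ be a finite $\R^n$-valued measure on $\R^n$ whose divergence is a finite measure. There is a finite Borel measure $\eta$ on $C(I;\R^n)$, concentrated on injective Lipschitz curves, whose images under $\gamma\mapsto\gamma(0)$ and $\gamma\mapsto\gamma(1)$ are the positive and the negative part of $\dv\F$, and such that $Q=\int[\gamma]\,\de\eta$ satisfies
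\[
|Q|=\int\hd\restr\gamma(I)\,\de\eta(\gamma),\qquad|\F|=|Q|+|\F-Q|.
\]
\end{theorem}

Suppose $\dv\F=\mu_+-\mu_-$, and write $\F=\xi|\F|$ with a Borel unit vector field $\xi$. The last identity and the strict convexity of the Euclidean norm give $Q=q\F$ with $0\le q\le1$. Add to $\eta$ constant curves distributed according to $\min\{\mu_+,\mu_-\}$. The result is a Borel probability on a Polish space, hence the law of a Borel map $p\mapsto\chi_p$. We call $\chi$ a \emph{Smirnov pattern} of $\F$. Its paths are injective or constant, and
\begin{equation}\label{eq:smirnov}
\F_\chi=q\F,\qquad\rho_\chi=q|\F|,\qquad\dot\chi_p=\xi(\chi_p)\,|\dot\chi_p|\quad\text{a.e.\ on }\Gamma\times I.
\end{equation}
The third identity holds because $\iint\xi(\chi_p)\cdot\dot\chi_p=\int\xi\cdot\de Q=\|Q\|=\iint|\dot\chi_p|$.

\begin{proposition}[Cost of a Smirnov pattern]\label{prop:lower}
Let $\F$ be a mass flux of finite cost, $\chi$ a Smirnov pattern of $\F$, and $\theta=m_\chi/q$ on $\{q>0\}$. Then
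\[
\tP(\chi)\le\int_{\{q>0\}}r(\theta)\,\de|\F|\le\tF(\F).
\]
The second inequality is strict unless $q>0$ holds $|\F|$-almost everywhere.
\end{proposition}

\begin{proof}
Since $\tau$ is non-decreasing, so is $b\mapsto b\,r(bw)$ for every $w\ge0$. As $\tP(\chi)=\tG(\chi)=\int_{\{q>0\}}q\,r(q\theta)\,\de|\F|$, this proves the first inequality.

For the second, take an approximating sequence with $c=\liminf_k\tF(G_k)<\infty$. Along a subsequence, the measures $\nu_k$ of Lemma \ref{lem:proj} converge to some $\nu$ with $\nu(\R^n)\le c$. Fix $\lambda\in(0,1)$, a unit vector $v$, and a Borel set $A\subset\{q>0,\ v\cdot\xi>\lambda\}$. Count the particles that meet the hyperplane $\pi_v^{-1}(t)$ in $A$, with weight $1/q$:\footnote{For closed $C$, the pairs $(\gamma,t)$ such that $C\cap\gamma(I)\cap\pi_v^{-1}(t)$ has at least $k$ points form an $F_\sigma$ set. By the area formula, $\chi_p(I)\cap\pi_v^{-1}(t)$ is finite for almost all $(p,t)$. Measurability then follows by a monotone class argument.}
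\[
\sigma_t=\int_\Gamma\ \sum_{x\in A\cap\chi_p(I)\cap\pi_v^{-1}(t)}\frac{\delta_x}{q(x)}\ \de p .
\]
By construction, $\sigma_t(\{x\})=\theta(x)$ for every $x\in A\cap\pi_v^{-1}(t)$. The area formula for $\pi_v\circ\chi_p$ and \eqref{eq:smirnov} give, for Borel $f\ge0$,
\begin{equation}\label{eq:slices}
\int_\R\int f\,\de\sigma_t\,\de t=\int_\Gamma\int_I\Big(\one_A\frac fq\Big)(\chi_p)\,|v\cdot\dot\chi_p|\,\de s\,\de p=\int_Af\;v\cdot\xi\,\de|\F| .
\end{equation}
In particular, almost every $\sigma_t$ is finite, and for each Borel set $D$ the function $t\mapsto\sigma_t(D)$ is the density $u_{A\cap D}$ of Lemma \ref{lem:proj}.

Apply that lemma to the sets $A\cap D$, where $D$ runs through the half-open dyadic cubes of side $2^{-j}$. Writing $D_j(x)$ for the cube containing $x$, we get
\[
\nu(A)\ge\int_\R\sum_D\tau(\sigma_t(D))\,\de t=\int_\R\int r\big(\sigma_t(D_j(x))\big)\,\de\sigma_t(x)\,\de t .
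\]
As $j\to\infty$ we have $\sigma_t(D_j(x))\to\sigma_t(\{x\})=\theta(x)$. Since $r$ is lower semi-continuous, Fatou's lemma and \eqref{eq:slices} yield
\[
\nu(A)\ge\int_\R\int r(\theta)\,\de\sigma_t\,\de t\ge\lambda\int_Ar(\theta)\,\de|\F|.
\]
By compactness of the unit sphere, $\{q>0\}$ is a finite disjoint union of such sets $A$, each with its own $v$. Summing and letting $\lambda\to1$ gives
\[
\int_{\{q>0\}}r(\theta)\,\de|\F|+\nu(\{q=0\})\le c .
\]
The infimum over approximating sequences proves the second inequality.

If $|\F|(\{q=0\})>0$, choose $A\subset\{q=0\}$ and $v$ with $v\cdot\F(A)\ne0$. Then $\nu(\{q=0\})\ge\int\tau(|u_A|)\,\de t>0$. This bound does not depend on the approximating sequence, so the inequality is strict.
\end{proof}

\subsection{Equality of the minima and correspondence of minimizers}

\begin{proof}[Proof of Theorem \ref{thm:main}, except (d)]
Proposition \ref{prop:lower} gives $\dP\le\dF$. Conversely, for every pattern $\chi$ of finite cost, Proposition \ref{prop:sample}, Lemma \ref{lem:compact} and \eqref{eq:GP} give
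\begin{equation}\label{eq:chain}
\dF\le\tF(\F_0)\le d_0\le\tG(\chi)\le\tP(\chi).
\end{equation}
Hence $\dF=\dP$. For admissible $\tau$ and bounded supports, this value is finite by Lemmas \ref{lem:compact} and \ref{lem:finite}.

Assume it is finite. Part (c) follows from Proposition \ref{prop:lower} and \eqref{eq:smirnov}. Taking the infimum over $\chi$ in \eqref{eq:chain} shows that $\F_0$ is optimal. By (c) so is its Smirnov pattern, which proves (a). If $\chi$ is optimal, equality holds throughout \eqref{eq:chain}, so $\chi$ is essentially simple. By Proposition \ref{prop:sample}, $\F_\chi$ is then a mass flux with $\tF(\F_\chi)\le\tG(\chi)=\dF$. This is (b).
\end{proof}

\subsection{Structure of optimal mass fluxes}

For any pattern $\chi$ and any Borel set $R$ of $\sigma$-finite $\hd$-measure, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\rho_\chi\restr R=m_\chi\,\hd\restr R .
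\end{equation}
Now let $\F$ be optimal, with Smirnov pattern $\chi$. Both inequalities in Proposition \ref{prop:lower} are then equalities, so we may take $q>0$ everywhere. With $\theta=m_\chi/q$ and $R$ as above,
\begin{equation}\label{eq:optimal}
\dF=\int r(\theta)\,\de|\F|,\qquad|\F|\restr R=\theta\,\hd\restr R .
\end{equation}
To prove (d) we vary $\F$ along its leftover cycle, as one does for finite graphs \cite{Xia}.

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
Let $z=1-q$, so that $z\F=\F-\F_\chi$ is divergence-free. Suppose that $\bar z=\|z\|_{L^\infty(|\F|)}>0$. For rational $s\in[0,2/\bar z]$ put $g_s=|1-sz|$, so that $g_s\le1$ almost everywhere.

The measure $(1-sz)\F$ has divergence $\mu_+-\mu_-$. It therefore has a Smirnov pattern $\chi'$, and $\rho_{\chi'}=q'|\F|$ with $q'\le g_s$. By \eqref{eq:fubini} and \eqref{eq:optimal}, $m_{\chi'}=q'\theta$ holds $\hd$-almost everywhere on each curve, hence $\rho_{\chi'}$-almost everywhere. Thus
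\[
\dP\le\tP(\chi')=\int q'\,r(q'\theta)\,\de|\F|\le\int g_s\,r(g_s\theta)\,\de|\F|\le\int r(\theta)\,\de|\F|=\dP .
\]
So at $|\F|$-almost every point we have $g_s\,r(g_s\theta)=r(\theta)<\infty$ for all these $s$. Pick such a point with $z>\bar z/2$. There the numbers $g_s$ take arbitrarily small positive values. If $\theta=0$ at this point, this contradicts $r(0)>0$. If $\theta>0$, then $\tau(g_s\theta)=\tau(\theta)$, so $\tau$ is constant on $(0,\theta]$, contrary to the hypothesis. Hence $\bar z=0$ and $\F=\F_\chi$.
\end{proof}

The explicit formulas of \cite{BW} for minimizers now take only a few lines.

\begin{corollary}[Generalized Gilbert energy]
Let $\dF<\infty$. For every optimal pattern $\chi$ there is a countable union $S$ of rectifiable curves such that
\[
\tP(\chi)=\int_S\tau(m_\chi)\,\de\hd+\tau'(0)\int_\Gamma\hd(\chi_p(I)\setminus S)\,\de p .
\]
Every optimal mass flux has the form $\F=\theta\xi\,\hd\restr S+\F^\perp$, where $S$ is such a union and $|\F^\perp|$ vanishes on all sets of $\sigma$-finite $\hd$-measure, and
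\[
\tF(\F)=\int_S\tau(\theta)\,\de\hd+\tau'(0)\,\|\F^\perp\| .
\]
\end{corollary}

\begin{proof}
Let $S=\bigcup_i\chi_{p_i}(I)$ for independent uniform $p_1,p_2,\dots$. A point with $m_\chi>0$ lies in $S$ almost surely. By Fubini's theorem there is an outcome for which $m_\chi=0$ holds $\rho_\chi$-almost everywhere outside $S$. The first formula follows from $\tP(\chi)=\tG(\chi)$ and \eqref{eq:fubini}. For the rest, construct $S$ from a Smirnov pattern of $\F$ and put $\F^\perp=\F\restr(\R^n\setminus S)$. Then $\theta=0$ holds $|\F^\perp|$-almost everywhere, and \eqref{eq:optimal} gives all the claims.
\end{proof}

\section{Final remarks}

Our proof never needs the value of $\tF$ on an arbitrary flux, and we have not reproved that formula; see \cite{BW,MW}. The metrization and length space results of \cite{BW} are also separate from the equivalence. We end with two examples showing why two of our statements carry a hypothesis that does not appear in the corresponding auxiliary statements of \cite{BW}. In both, $C\subset\R^2$ is the unit circle and $\xi$ its counterclockwise unit tangent.

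\begin{remark}[The hypothesis in (d)]\label{rem:steiner}
The identity $\F=\F_\chi$ is stated for every transportation cost in \cite[Prop.\,4.1]{BW}, where the proof first discards the cyclic part of $\F$. That part need not vanish.

Let $\tau=1$ on $(0,\infty)$, and let $\mu_+$ and $\mu_-$ be uniform on the upper and the lower half of $C$. In terms of the polar angle $\alpha\in[-\pi,\pi]$, put $\F=(2+|\alpha|/\pi)\,\xi\,\hd\restr C$. Inscribed polygons show that $\F$ is a mass flux with $\tF(\F)\le2\pi$.

To see that $\F$ is optimal, let $\chi$ have finite cost and put $\nu=r(m_\chi)\rho_\chi$. By \eqref{eq:fubini}, $\nu$ agrees with $\hd\restr\{m_\chi>0\}$ on every curve. Since $r(0)=\infty$, it follows that $\nu\ge\hd\restr\chi_p(I)$ for almost all $p$. Almost every $x\in C$ is an endpoint of a nonconstant path of this kind, so $\nu(B_\varepsilon(x))\ge\varepsilon$ for small $\varepsilon$. A measure with upper $1$-density at least $\frac12$ on a Borel set dominates $\frac12\hd$ there \cite[Thm.\,2.56]{AFP}. Hence $m_\chi>0$ almost everywhere on $C$, and $\tP(\chi)\ge\nu(C)=2\pi$.

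However, every optimal pattern is essentially simple and so satisfies $|\F_\chi|\restr C\le\rho_\chi\restr C\le\hd\restr C$. None of them has flux $\F$.
\end{remark}

\begin{remark}[Paths that retrace themselves]
Proposition \ref{prop:sample} gives $\tF(\F_\chi)\le\tP(\chi)$ for essentially simple patterns, which include all optimal ones. The inequality is stated for all patterns in \cite[Cor.\,4.3]{BW}, but it can fail for non-concave $\tau$. Let $\tau(w)=\lceil w\rceil$. Starting from a common point, let half of the particles run once around $C$ and the others twice. Then $\tP(\chi)=3\pi$ and $\F_\chi=\frac32\,\xi\,\hd\restr C$. Lemma \ref{lem:proj}, applied to short arcs, gives $\tF(\F_\chi)\ge4\pi$.
\end{remark}

\end{document}
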